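\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Arbitrary Solar Magnetic Field Profiles and the SuperKamiokande Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}
\maketitle

\begin{abstract}
The distortion of the SuperKamiokande recoil electron spectrum by neutrino
transition magnetic moments is bounded for all field profiles of the solar
convective zone at once, whether regular, twisting or turbulent. The bound follows
from a sum rule that limits the conversion probability, integrated over inverse
energy, by the magnetic energy along the line of sight. It holds to all orders in
the moments, with three flavour mixing in matter, for Dirac or Majorana neutrinos
and for either mass ordering. An explicit field shows that the constant in the sum
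rule is within a factor of two of the best possible. For a moment at the red giant
limit, a 1\% change in the spectrum between 3.5 and 8 MeV is found to require an
rms field above $10^5$~G over the whole zone.
\end{abstract}

\newpage

A neutrino with a magnetic moment can reverse its helicity in the magnetic field of
the Sun \cite{VVO}. If the moment connects different flavours, the process depends on
energy and may be resonant \cite{LMA}, so it should leave a trace in the spectrum of
recoil electrons. Pulido \cite{Pulido} computed this trace for SuperKamiokande with
six field profiles, two states without vacuum mixing, the Landau Zener approximation
and a mass square difference near $10^{-8}$~eV$^2$. He found a distortion that could
be visible with a low threshold and that grows with the field.

KamLAND \cite{KL} has since established large mixing and a much larger mass
splitting, so that spin flavour precession can only be a correction to oscillations.
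For Majorana neutrinos the resonance then disappears \cite{Friedland}. The remaining
three flavour conversion in a smooth field was obtained in ref.~\cite{AM}, at leading
order in the field and numerically for chosen profiles. The recent analysis of
non-twisting fields in ref.~\cite{Bakhti} includes Dirac neutrinos, for which it
finds a distortion above 12~MeV originating in the core. In the convective zone,
where the field follows the solar cycle, the conversion can be strongly enhanced by
twist \cite{twist} and by structure on the scale of the oscillation length, a few
hundred kilometres. Since this structure is not observed, estimates based on models
of turbulence or flux tubes have led to differing conclusions
\cite{Friedland,Miranda,RR}. All these results refer to an assumed profile or power
spectrum. The only one known to us that covers every profile is the elementary bound
$(\mu_\nu\int|B|dr)^2$ on the conversion probability.

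In this paper we bound the distortion produced by an arbitrary field in the
convective zone. The bound depends on the field only through $\int|B|^2dr$ and, at
a given value of this integral, is about two orders of magnitude stronger than the
elementary one. Its origin is simple: a field may be tuned to convert neutrinos of
one energy efficiently, but not those of all energies, and the recoil spectrum is an
average over energy. The mathematical tool is borrowed. It is the trace formula of
inverse scattering theory \cite{ZS}, or nonlinear Plancherel relation \cite{TT},
which also fixes the minimum energy of magnetic resonance pulses \cite{Epstein}. Its
lowest order is Parseval's theorem for the Fourier integral that gives the amplitude
in perturbation theory \cite{Miranda,Marsh}. The new results are the sum rule for six
neutrino states with mixing in matter, its near saturation in the Sun, and the
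ensuing limits on the spectrum.

We first write down the event rate. We take the field to be confined to
$r_0\le r\le R_S$, with $r_0=0.7R_S$ and $R_S$ the solar radius. As usual,
interference between different mass eigenstates is taken to average out over the
production region and on the way to the Earth, and Earth matter effects are left
aside. Without the field, $^8$B neutrinos of energy $E\le E_M=16$~MeV thus leave the
Sun as a mixture of the states $\nu_{iL}$ with the MSW weights $w_i(E)$. The field
turns $\nu_{iL}$ into one of the six states $b=jL,\,jR$ with probability $P_{ib}(E)$.
The rates with and without it are
\be
S(T)=\int dE\,f\sum_{i,b}w_iP_{ib}\,\sigma_b\,,\qquad
S_{st}(T)=\int dE\,f\sum_iw_i\,\sigma_{iL}\,. \label{rate}
\ee
Here $f(E)$ is the normalized $^8$B spectrum and $\sigma_b(E,T)$ is the differential
cross section for recoil kinetic energy $T$, folded with any resolution function.
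Following ref.~\cite{Pulido} we define the distortion by
\be
D(T)=\frac{S(T)/S_{st}(T)}{S(8)/S_{st}(8)}\,, \label{D}
\ee
with $T$ in MeV.

The probabilities are determined by the Hamiltonian $H_0+H_B$, where in the mass basis
\be
H_0=\lambda\cM+\begin{pmatrix}Vuu^T+V_n&0\\0&-\eta(Vuu^T+V_n)\end{pmatrix},\qquad
H_B=\begin{pmatrix}0&\mu B\\ \mu^\dagger B^*&0\end{pmatrix}. \label{H}
\ee
In these expressions $\lambda=1/2E$, the diagonal matrix $\cM$ contains each $m_i^2$
twice, $V=\sqrt2G_FN_e$ and $V_n=-G_FN_n/\sqrt2$. The unit vector $u$ has components
$|U_{ei}|$, the phases being absorbed in the $3\times3$ matrix of moments $\mu$. For
Majorana neutrinos $\eta=1$ and the states $jR$ are antineutrinos; for Dirac
neutrinos $\eta=0$ and they are sterile. We denote the operator norm of $\mu$ by
$\mu_\nu$ and assume $\mu_{ii}=0$, which is automatic in the Majorana case. Diagonal
Dirac moments will be added later. The transverse field $B=B_x+iB_y$ is any bounded
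measurable function of $r$.

We write $\Delta=\Delta m^2_{21}=7.5\times10^{-5}$~eV$^2$ and $\delta=\Delta/2E$. The
smaller of the other two splittings is $\Delta_A\ge32\Delta$. Of the density we
require that $V$ decrease monotonically to zero at the surface and that
$V(r_0)\le0.01\,\delta$ at $E=E_M$. The field and the density will enter through
\be
\cB=\int_{r_0}^{R_S}|B|^2dr\,,\qquad \Lambda=\frac{4\pi\mu_\nu^2\cB}{\Delta}\,,\qquad
J=\int_{r_0}^{R_S}\Big(2V+\frac12\int_r^{R_S}V^2ds\Big)^2dr\,. \label{defs}
\ee

Our main result concerns $q_i=1-P_{i,iL}$, the probability that the field changes the
state $\nu_{iL}$ in any way. \emph{For every field profile and for $i=1,2,3$,}
\be
\int_0^{E_M}q_i(E)\,\frac{dE}{E^2}\;\le\;C\Lambda\,,\qquad
C=\left(\sqrt{1+\frac{4\Delta}{\Delta_A}}+\sqrt{\frac{JE_M}{3\Delta}}\right)^2 .
\label{main}
\ee
To evaluate $C$ we use an envelope of the standard solar model density \cite{SSM},
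$V\le V_0e^{-(r-r_0)/h}$ with $V_0=1.5\times10^{-14}$~eV and $h=0.13R_S$. Then
$V_0h\simeq6.9$ and
\be
J\le V_0^2h\Big[2+\frac{V_0h}{3}+\frac{(V_0h)^2}{64}\Big]\le5.2\times10^{-13}~{\rm eV},
\qquad C\le1.6\,. \label{C}
\ee
The tachocline can be included by taking $r_0=0.65R_S$ and
$V_0=2.3\times10^{-14}$~eV, which gives $C\le2.1$.

The proof of (\ref{main}) has three steps. The first is a trace inequality for a
Hamiltonian $\lambda\cM+W(r)$ on a finite interval, where $W$ is Hermitian, bounded
and independent of $\lambda$. It involves minors of the evolution matrix, as in the
$n$-wave problem \cite{NMPZ} and in multistate Landau Zener theory \cite{SLC}. We
derive it in full because we need to separate states of equal mass. Divide the states
into two sets $K$ and $K'$ such that, for all $a\in K$ and $b\in K'$,
\be
m_a^2\le m_b^2\,,\qquad W_{ab}=0~~\mbox{if}~~m_a^2=m_b^2\,. \label{cut}
\ee
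Let $Y(\lambda)$ be the evolution matrix and $Y_K$ its block with both indices in $K$.
We claim that
\be
\int_{-\infty}^{\infty}\ln\frac{1}{|\det Y_K|^2}\,d\lambda\le2\pi c\,,\qquad
c=\sum_{a\in K,\,b\in K'}\int\frac{|W_{ab}|^2}{m_b^2-m_a^2}\,dr\,, \label{trace}
\ee
pairs of equal mass being omitted from the sum.

The determinant is the survival amplitude of the state $|0\rangle$ in which
independent fermions fill the levels of $K$. Their Hamiltonian is
$\lambda N+\widetilde W$, where we subtract multiples of the identity so that
$N|0\rangle=0$ and $\widetilde W_{00}=0$. For real $\lambda$ this changes only a
phase. By (\ref{cut}) the diagonal matrix $N$ is non-negative. The state $|0\rangle$
couples only to states $|n\rangle$ in which one $a\in K$ is replaced by one $b\in K'$.
These have $|\widetilde W_{n0}|=|W_{ab}|$ and $N_n=m_b^2-m_a^2$, which is positive
whenever the coupling is not zero. Let $\psi(r)$ be the solution starting from
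$|0\rangle$ and $A(\lambda)=\langle0|\psi(R_S)\rangle$. The function $A$ is entire,
and $|A|\le1$ for ${\rm Im}\,\lambda\le0$ because
$d\|\psi\|^2/dr=2\,{\rm Im}\,\lambda\,\langle\psi|N|\psi\rangle$.

Now put $\lambda=-iy$, so that $\psi'=-yN\psi-i\widetilde W\psi$, and let
$y\to\infty$. The components with $N_n>0$ are damped and have a bounded source, so
they are $O(1/y)$ uniformly in $r$. They are the only source for $\psi_0$ and for the
block of remaining components with $N_n=0$, which does not couple to $|0\rangle$.
Hence $\psi=|0\rangle+O(1/y)$. Substituting this back gives, for $N_n>0$,
\be
\psi_n(r)=-i\int_{r_0}^re^{-yN_n(r-s)}\,\widetilde W_{n0}(s)\,ds+O(1/y^2)\,,
\ee
so $y\psi_n\to-i\widetilde W_{n0}/N_n$ in the mean square. Integrating
$\psi_0'=-i\sum_n\widetilde W_{0n}\psi_n$ we obtain
\be
A(-iy)=1-c/y+o(1/y)\,. \label{asym}
\ee
For a bounded analytic function in a half plane, $\ln|A|$ is at most the Poisson
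integral of its boundary values \cite{Garnett}. At the point $-iy$ this reads
\be
\int_{-\infty}^{\infty}\frac{y^2}{\lambda^2+y^2}\,\ln\frac{1}{|A(\lambda)|^2}\,d\lambda
\le-2\pi y\ln|A(-iy)|\,.
\ee
The integrand is non-negative and increases with $y$, so (\ref{asym}) and monotone
convergence give (\ref{trace}).

Inequality (\ref{trace}) limits transitions between the two sets. If $X$ is the block
of $Y$ leading from $K$ to $K'$, unitarity gives $Y_K^\dagger Y_K=1-X^\dagger X$, and
therefore
\be
\ln\frac{1}{|\det Y_K|^2}\ge{\rm Tr}\,X^\dagger X
=\sum_{a\in K,\,b\in K'}|Y_{ba}|^2=\sum_{a\in K,\,b\in K'}|Y_{ab}|^2 . \label{cross}
\ee
For the two state model of ref.~\cite{Pulido}, eq.~(\ref{trace}) is the known relation
of refs.~\cite{ZS,Epstein} and says that the exact survival probability obeys
$\int\ln(1/P)\,d\delta\le2\pi\int|\mu_\nu B|^2dr$. The Landau Zener formula turns this
into an equality.

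In the second step we apply this to (\ref{H}) with the off-diagonal elements of
$Vuu^T$ removed, marking the quantities of this system with a hat. The off-diagonal
part of $W$ is then $H_B$. It does not connect equal masses, and each of its columns
has norm at most $\mu_\nu|B|$. If $\nu_i$ is the lightest or the heaviest neutrino, we
separate $iL$ from the other five states. This satisfies (\ref{cut}), with
$c\le\mu_\nu^2\cB/\Delta$.

If $\nu_i$ has the intermediate mass ($i=2$ for normal and $i=1$ for inverted
ordering), we use two divisions. One separates $\{3L,3R\}$ from the rest and has
$c\le2\mu_\nu^2\cB/\Delta_A$. The other separates $\{3L,3R,iL\}$ from the rest and
has $c\le\mu_\nu^2\cB(2/\Delta_A+1/\Delta)$. Both satisfy (\ref{cut}), and every
transition out of $iL$, including the higher order one to $iR$, crosses one of them.
Since $|d\lambda|=dE/2E^2$, eqs.~(\ref{trace}) and (\ref{cross}) give in all cases
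\be
\int_0^\infty\hat q_i\,\frac{dE}{E^2}\le\Lambda\Big(1+\frac{4\Delta}{\Delta_A}\Big).
\label{hat}
\ee
The term $4\Delta/\Delta_A$ is absent if $\nu_3$ has no magnetic coupling.

The third step restores mixing in matter. It is needed because matter mixes the two
helicities differently and so induces a coupling between the degenerate states $iL$
and $iR$ \cite{Friedland}. We shall use the fact that two unitary evolutions differ in
norm by at most the integral of the norm of the difference of their Hamiltonians. Let
$Z(r)$ be the evolution from $r$ to $R_S$ under $H_0$. The operator that maps the state
emerging without the field to the state emerging with it is the ordered exponential
\be
\Omega={\rm P}\exp\Big(-i\int_{r_0}^{R_S}ZH_BZ^\dagger\,dr\Big),
\ee
and $P_{ib}=|\Omega_{b,iL}|^2$. As $\hat Z$ is diagonal, the elements of $\hat\Omega$
have the same moduli as those of the matrix $Y$ used in the second step. Now
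$\sqrt{q_i}$ is the norm of the part of $\Omega|iL\rangle$ orthogonal to
$|iL\rangle$, so
\be
|\sqrt{q_i}-\sqrt{\hat q_i}|\le\|\Omega-\hat\Omega\|
\le2\mu_\nu\int_{r_0}^{R_S}|B|\,\|Z-\hat Z\|\,dr\,. \label{duh}
\ee

Apart from a multiple of the identity, each helicity block of $H_0$ has the form
$\lambda\,{\rm diag}(m_k^2)+vuu^T$ with $v=V$ or $v=-\eta V$. Its eigenvalue $e_k$
lies between $\lambda m_k^2$ and $\lambda m_k^2+v$. Hence $e_2-e_1\ge0.99\,\delta$ and
the other two gaps exceed $31\,\delta$. Let $O(v)$ be the real orthogonal matrix of
eigenvectors, with $O(0)=1$, and let $\tilde u=O^Tu$. Differentiation of the eigenvalue
equation gives
\be
\frac{de_k}{dv}=\tilde u_k^2\,,\qquad
\Big(O^T\frac{dO}{dv}\Big)_{jk}=\frac{\tilde u_j\tilde u_k}{e_k-e_j}\quad(j\ne k).
\ee
The squared norm of a real antisymmetric $3\times3$ matrix is the sum of the squares
of its three independent elements. Since $\tilde u_1^2\tilde u_2^2$ and
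$\tilde u_3^2(1-\tilde u_3^2)$ are at most $1/4$, it follows that
$\|dO/dv\|\le\alpha/\delta$ with $\alpha=0.51$. Moreover $d\tilde u/dv$ is orthogonal
to $\tilde u$, so
$|d\tilde u_k^2/dv|\le2|\tilde u_k|(1-\tilde u_k^2)^{1/2}\alpha/\delta\le\alpha/\delta$.
Therefore
\be
\|O-1\|\le\frac{\alpha V}{\delta}\,,\qquad
|e_k-\lambda m_k^2-vu_k^2|\le\frac{\alpha V^2}{2\delta}\,. \label{eig}
\ee
Because $V$ vanishes at the surface, $Z(r)O(v(r))$ is exactly the evolution generated
by ${\rm diag}(e_k)-iO^TdO/dr$. As $V$ is monotonic, the norm of the last term
integrates to at most $\alpha V(r)/\delta$. Together with (\ref{eig}) this yields
\be
\|Z-\hat Z\|\le\frac{\alpha}{\delta}\Big(2V+\frac12\int_r^{R_S}V^2ds\Big).
\ee
Inserting this in (\ref{duh}), and using the Schwarz inequality and
$4\alpha^2/\pi<1/3$, we find
\be
|\sqrt{q_i}-\sqrt{\hat q_i}|\le\frac{2\alpha\mu_\nu}{\delta}\sqrt{\cB J}
\le E\sqrt{\frac{\Lambda J}{3\Delta}}\,. \label{matter}
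\ee
Eq.~(\ref{main}) follows from (\ref{hat}) and (\ref{matter}) by the triangle inequality
for the measure $dE/E^2$ on $0<E<E_M$. This completes the proof.

We next show that (\ref{main}) cannot be substantially improved. Keep only
$|\mu_{12}|=|\mu_{21}|=\mu_\nu$ and write $B=|B|e^{i\phi}$. In the hatted system the
pair $(2L,1R)$ decouples. In the frame rotating with the field \cite{twist} its level
splitting is $\delta+V_{21}+\phi'$, with $V_{21}=(u_2^2+\eta u_1^2)V+(1+\eta)V_n$. Fix
an energy $E_*$, put $\delta_*=\Delta/2E_*$ and choose
\be
\mu_\nu|B|=\frac{g}{\cosh[(r-r_1)/\ell]}\,,\qquad
\phi'=-\delta_*-V_{21}+\beta\tanh\frac{r-r_1}{\ell}\,. \label{field}
\ee
On the infinite line this is the model of Demkov and Kunike, whose exact transition
probability is \cite{DK}
\be
q_{DK}=\frac{\cosh x_1-\cosh x_2}{\cosh x+\cosh x_1}\,, \label{DK}
\ee
where $x=\pi\ell(\delta-\delta_*)$, $x_1=\pi\ell\beta$ and
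$x_2=\pi\ell\sqrt{\beta^2-4g^2}$. We evaluate $\Lambda$ on the infinite line, which can
only overestimate it, so that $\Lambda E_*\delta_*=4\pi g^2\ell$. Take
$\beta=\delta_*\sqrt{\Lambda E_*}$. For $\pi\ell\delta_*\ge1$ the number $x_2$ is real
and $x_1-x_2\le(x_1^2-x_2^2)/x_1=\sqrt{\Lambda E_*}$.

The function $\sinh t/t$ increases, so
$\cosh x_1-\cosh x_2\ge(x_1^2-x_2^2)\sinh x_2/2x_2$, and its logarithmic derivative
is less than one. With $\int dx/(\cosh x+\cosh x_1)=2x_1/\sinh x_1$ we get
\be
\frac{2}{\Delta}\int_{-\infty}^\infty q_{DK}\,d\delta
\ge\frac{2}{\Delta}\,\frac{x_1^2-x_2^2}{\pi\ell}\,e^{-(x_1-x_2)}
\ge\Lambda\,e^{-\sqrt{\Lambda E_*}}\,, \label{sat}
\ee
where $2|d\delta|/\Delta=dE/E^2$. The leading coefficient in (\ref{hat}) is thus
attained as $\Lambda E_*\to0$. The line shape (\ref{DK}) is proportional to the
convolution of the interval $|x|<x_1$ with $1/\cosh^2(x/2)$, so less than a fraction
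$2e^{-2\pi}<0.004$ of the integral lies outside the window $|x|\le x_1+2\pi$.

To place this field in the Sun take $r_1=0.85R_S$, $\ell=0.015R_S$, $E_*=9$~MeV and any
strength with $\Lambda E_*\le10^{-3}$. Then $\ell\delta_*\simeq220$, and the window has
$|\delta/\delta_*-1|<0.041$ and a width below $0.74$~MeV. By (\ref{sat}) the norm of
$\sqrt{q_{DK}}$ on the window exceeds $0.982\sqrt\Lambda$. Cutting the field off at
$r_0$ and $R_S$ changes amplitudes by at most
$4g\ell e^{-10}<10^{-3}\sqrt{\Lambda E_*}$, and this norm by less than
$0.001\sqrt\Lambda$. By (\ref{matter}), mixing in matter changes it by less than
$0.042\sqrt\Lambda$. For the full Hamiltonian (\ref{H}) we therefore have
\be
\int_0^{E_M}q_2\,\frac{dE}{E^2}\ge0.88\,\Lambda\,. \label{lower}
\ee
The best constant in (\ref{main}) lies between 0.88 and 1.6. The field (\ref{field})
turns once every 300~km and is not proposed as a model of the Sun. It shows that a much
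better bound would require information on the small scale structure.

We now return to the recoil spectrum. Let $s_i=\max_b|\sigma_b-\sigma_{iL}|$. From
(\ref{rate}), $|S-S_{st}|\le\sum_i\int fw_is_iq_i\,dE$, and so (\ref{main}) gives for
every profile
\be
\left|\frac{S(T)}{S_{st}(T)}-1\right|\le d(T)\equiv
\frac{C\Lambda}{S_{st}(T)}\sum_i\max_E\,\big(E^2fw_is_i\big)\,. \label{d}
\ee
Whenever $d(8)<1$ the distortion (\ref{D}) obeys
\be
|D(T)-1|\le\frac{d(T)+d(8)}{1-d(8)}\,. \label{Dbound}
\ee
Since (\ref{d}) is linear in $\cB$, it also applies to averages over time or over an
ensemble of random fields, with the mean value of $\cB$.

These expressions can be bounded by hand. We do so for the true recoil energy; the
measured ratio $S/S_{st}$ is a weighted mean of the true one. In units of
$2G_F^2m_e/\pi$ and with $\sin^2\theta_W=0.23$, the weak cross section
is\footnote{The electromagnetic term can be included in $\sigma_b$ without changing
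(\ref{d}). For the moments considered here it is below $10^{-3}$ of the rate, and we
leave it out of the numbers.}
\be
\sigma_{iL}=(0.0729+0.46u_i^2)+0.0529\Big(1-\frac TE\Big)^2
-0.23\,(u_i^2-0.27)\frac{m_eT}{E^2}\,,
\ee
with the first two coefficients interchanged for antineutrinos. We take
$u_i^2=0.678,\,0.300,\,0.022$ and the fit $f=8.52\times10^{-6}E^2(15.1-E)^{2.75}$, with
$E\le15.1$ in MeV \cite{BH}. For $T\ge3.5$~MeV all six cross sections lie between 0 and
0.42, with $\sigma_{1L}\ge0.37$, $0.209\le\sigma_{2L}\le0.243$ and
$\sigma_{3L}\ge0.08$. Hence $s_1\le0.42$, $s_2\le0.243$ and $s_3\le0.34$.

The adiabatic MSW weights, for the mean potential $6.8\times10^{-12}$~eV at production,
satisfy $w_1\le1.4~{\rm MeV}/E$ and $w_3=0.022$. Also $Ef\le0.96$ and
$E^2f\le8.1$~MeV. The sum in (\ref{d}) is then below $2.56$~MeV, while
$S_{st}\ge0.206F(T)$, where $F(T)$ is the fraction of the flux above the kinematical
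threshold for $T$. Finally $\Lambda=1.98\times10^{-5}\,\xi~{\rm MeV}^{-1}$, so that
\be
d(T)\le\frac{4\times10^{-4}\,\xi}{F(T)}\,,\qquad
\xi=\Big(\frac{\mu_\nu}{10^{-12}\mu_B}\Big)^2\frac{\cB}{(10^5\,{\rm G})^2\,0.1R_S}\,.
\label{num}
\ee
At $T=3.5$, 5, 8 and 10~MeV one has $F=0.85$, 0.68, 0.29 and 0.11. In particular
$d\le1.4\times10^{-3}\xi$ between 3.5 and 8~MeV. At the same $\cB$ the elementary bound
allows a conversion probability of $0.125\,\xi$. This exceeds (\ref{num}) by a factor
of about 90 at 8~MeV and 260 at 3.5~MeV.

Table I gives the limits for fields with the same $\cB$ as the six profiles of
ref.~\cite{Pulido}, whatever their shape or twist. We use the red giant limit
$1.5\times10^{-12}\mu_B$ \cite{CR} as a benchmark for $\mu_\nu$. In four of the six
cases the change in the spectrum between 3.5 and 8~MeV is smaller than the 0.47\%
statistical error on the total rate from 5805 days of SuperKamiokande data \cite{SK}.
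A change of 1\% anywhere in this range needs $\xi>7$, which means an rms field above
$10^5$~G over the entire convective zone. This is ten times the equipartition value,
and such fields are thought to fill only a small part of the zone \cite{Friedland}. For
a moment at the laboratory limit $6.4\times10^{-12}\mu_B$ \cite{XENON}, the rms field
needed is $2.4\times10^4$~G. Note also that the limit (\ref{num}) becomes tighter as
$T$ is lowered, because more neutrino energies contribute.

Diagonal moments of Dirac neutrinos act differently, since no mass splitting opposes
them. In the hatted system let $G(r)$ be the evolution generated by the part of $W$ that
commutes with $\cM$. It is independent of energy, and $G(R_S)$ takes $iL$ to $iR$ with
some probability $p_i$. In the basis moving with $G$, the matrix $W$ becomes
$G^\dagger H_BG$ with its elements between equal masses deleted, which has the two
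properties used in the second step. The third step is unchanged. Hence (\ref{main})
holds for any matrix $\mu$, if $q_i$ denotes the probability of not finding the state
$G(R_S)|iL\rangle$.

In that state the cross section has mean $(1-p_i)\sigma_{iL}$ and standard deviation at
most $\sqrt{p_i}\,\sigma_{iL}$. Its mean in the actual state therefore differs by at most
$q_i\max_b\sigma_b+2\sigma_{iL}\sqrt{p_iq_i}$. The Schwarz inequality then gives
\be
\Big|S(T)-\sum_i(1-p_i)S_i(T)\Big|\le\big(\bar d+2\sqrt{p\,\bar d}\,\big)S_{st}(T)\,,
\label{diag}
\ee
where $S_i$ is the $i$th term of $S_{st}$, $p=\max p_i$, and $\bar d$ is $d$ with $s_i$
replaced by $\max_b\sigma_b$. Up to this remainder, diagonal moments only multiply three
known spectra by constants.

Regarding time variations, SuperKamiokande sees no periodic modulation other than the
one due to the Earth's orbit \cite{SKtime}. The field that follows the solar cycle lies
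in the region treated here. For transition moments, $S/S_{st}$ can therefore vary by at
most $2d(T)$, evaluated with the largest $\cB$ of the cycle. This limit grows with the
field intensity, but the conversion itself need not. Setting $\beta=\delta_*=0$ in
(\ref{field}) leaves $|B|$ unchanged and makes (\ref{DK}) exponentially small. By
(\ref{matter}), the integral in (\ref{lower}) over $E>3.5$~MeV then falls from at least
$0.88\Lambda$ to less than $0.04\Lambda$. The correlation between intensity and
distortion found in ref.~\cite{Pulido} thus depends on the profiles chosen.

For Majorana neutrinos the sum rule also limits the $\bar\nu_e$ flux. A converted
neutrino is detected as $\bar\nu_e$ with probability at most $u_1^2$, and a fraction
0.288 of the $^8$B flux lies above 8.3~MeV. The mean appearance probability in this
range satisfies
\be
\langle P(\nu_e\to\bar\nu_e)\rangle\le\frac{u_1^2\,C\Lambda}{0.288}
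\sum_i\max_E(E^2fw_i)\le7.1\times10^{-4}\,\xi\,.
\ee
For the benchmark moment and an rms field of $10^4$~G this is $5\times10^{-5}$, close to
the KamLAND limit $3.5\times10^{-5}$ obtained for an undistorted spectrum \cite{KLanti}.
Conversely, a convective zone signal of $10^{-5}$, the sensitivity projected in
ref.~\cite{Bakhti}, would imply
$\mu_\nu B_{rms}>10^{-12}\mu_B\times6.8\times10^3$~G with no model of turbulence.

In conclusion, the magnetic energy along the line of sight limits the distortion that
transition moments can produce in the convective zone, for every field profile and to
all orders in the moments. The underlying sum rule (\ref{main}) is optimal within a
factor of two. With an rms field at the equipartition value and moments at the red giant
limit, the change in the SuperKamiokande spectrum between 3.5 and 8~MeV is below
$10^{-4}$. Being an upper bound, the result does not by itself limit $\mu_\nu$, and it
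does not cover fields deep in the radiative zone, which are treated in
refs.~\cite{Friedland,AM,Bakhti}.

\begin{thebibliography}{99}
\bibitem{VVO} A. Cisneros, Astrophys. Space Sci. 10 (1971) 87; L. B. Okun,
M. B. Voloshin and M. I. Vysotsky, Sov. Phys. JETP 64 (1986) 446.
\bibitem{LMA} C. S. Lim and W. J. Marciano, Phys. Rev. D 37 (1988) 1368;
E. Kh. Akhmedov, Phys. Lett. B 213 (1988) 64.
\bibitem{Pulido} J. Pulido, arXiv:hep-ph/9808319.
\bibitem{KL} KamLAND Collaboration, Phys. Rev. Lett. 90 (2003) 021802.
\bibitem{Friedland} A. Friedland, arXiv:hep-ph/0505165.
\bibitem{AM} E. Akhmedov and P. Mart\'{\i}nez-Mirav\'e, JHEP 10 (2022) 144.
\bibitem{Bakhti} P. Bakhti, S. Jana, C.-F. Kong, S. Shin and S. Yun, arXiv:2609.14446.
\bibitem{twist} A. Yu. Smirnov, Phys. Lett. B 260 (1991) 161; E. Kh. Akhmedov,
S. T. Petcov and A. Yu. Smirnov, Phys. Rev. D 48 (1993) 2167.
\bibitem{Miranda} O. G. Miranda, T. I. Rashba, A. I. Rez and J. W. F. Valle,
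Phys. Rev. Lett. 93 (2004) 051304; Phys. Rev. D 70 (2004) 113002.
\bibitem{RR} G. Raffelt and T. Rashba, arXiv:0902.4832.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP 34 (1972) 62;
L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}
(Springer, 1987).
\bibitem{TT} T. Tao and C. Thiele, arXiv:1201.5129. For a matrix valued transform see
M. Alexis, L. Becker, D. Oliveira e Silva and C. Thiele, arXiv:2601.03987.
\bibitem{Epstein} C. L. Epstein, J. Magn. Reson. 167 (2004) 185.
\bibitem{Marsh} M. C. D. Marsh, J. H. Matthews, C. Reynolds and P. Carenza,
arXiv:2107.08040.
\bibitem{SSM} J. N. Bahcall, A. M. Serenelli and S. Basu, Astrophys. J. 621 (2005) L85.
\bibitem{NMPZ} S. Novikov, S. V. Manakov, L. P. Pitaevskii and V. E. Zakharov,
\emph{Theory of Solitons} (Consultants Bureau, 1984).
\bibitem{SLC} N. A. Sinitsyn, J. Lin and V. Y. Chernyak, Phys. Rev. A 95 (2017) 012140.
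\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions} (Academic Press,
1981), ch. II.
\bibitem{DK} Yu. N. Demkov and M. Kunike, Vestn. Leningr. Univ. Fiz. Khim. 16 (1969) 39;
F. T. Hioe and C. E. Carroll, Phys. Rev. A 32 (1985) 1541.
\bibitem{BH} J. N. Bahcall and B. R. Holstein, Phys. Rev. C 33 (1986) 2121;
G. G. Raffelt, \emph{Stars as Laboratories for Fundamental Physics} (University of
Chicago Press, 1996).
\bibitem{CR} F. Capozzi and G. Raffelt, Phys. Rev. D 102 (2020) 083007.
\bibitem{SK} Super-Kamiokande Collaboration, arXiv:2312.12907.
\bibitem{XENON} XENON Collaboration, Phys. Rev. Lett. 129 (2022) 161805.
\bibitem{SKtime} Super-Kamiokande Collaboration, arXiv:2311.01159.
\bibitem{KLanti} KamLAND Collaboration, Astrophys. J. 925 (2022) 14.
\end{thebibliography}

\newpage
\begin{center}
\begin{tabular}{cccccc}\hline\hline
profile & peak field (G) & $\cB/\cB_0$ & $\xi$ & $|S/S_{st}-1|$ & $|D(3.5)-1|$ \\ \hline
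1       & $10^5$          & 1.35  & 3.0   & 0.43\%  & 0.58\%  \\
2       & $7\times10^5$   & 38    & 85    & 12\%    & 19\%    \\
3       & $3\times10^4$   & 0.046 & 0.10  & 0.015\% & 0.020\% \\
4       & $8.7\times10^4$ & 0.78  & 1.8   & 0.25\%  & 0.34\%  \\
5       & $8.7\times10^4$ & 0.53  & 1.2   & 0.17\%  & 0.23\%  \\
6       & $3\times10^5$   & 6.25  & 14    & 2.0\%   & 2.8\%   \\ \hline
uniform & $10^4$          & 0.03  & 0.068 & 0.010\% & 0.013\% \\ \hline
\end{tabular}
\end{center}

Table I. Upper limits from eqs.~(\ref{Dbound}) and (\ref{num}) for transition moments
with $\mu_\nu=1.5\times10^{-12}\mu_B$. Here $\cB_0=(10^5\,{\rm G})^2\times0.1R_S$, and
the fifth column covers true recoil energies from 3.5 to 8~MeV. Rows 1 to 6 use the part
with $r\ge0.7R_S$ of the profiles of ref.~\cite{Pulido}, in their original order. The last
row is the equipartition field. Each row applies to every convective zone field with the
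same $\cB$.

\end{document}
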